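\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the rescaling principle]{A short proof of the
rescaling principle for essential singularities of quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Okuyama and Pankka proved that a quasiregular mapping into a closed
manifold has a non-constant rescaling limit at each isolated essential
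singularity. We give a short proof that needs neither the
Miniowitz--Zalcman lemma nor path lifting. Its two steps are a projection
onto a line and the minimization of a sum of two distances.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $M$ and $N$ be oriented Riemannian manifolds of dimension $n\ge 2$, and
let $K\ge 1$. By a \emph{$K$-quasiregular mapping} $f\colon M\to N$ we mean
a continuous mapping of class $W^{1,n}_\loc$ for which
\[
\norm{Df}^n\le KJ_f\quad\text{almost everywhere}.
\]
Here $\norm{\cdot}$ stands for the operator norm and $J_f=\det Df$. When
$N$ is closed and $M$ is the punctured unit ball $\B^n\setminus\{0\}$ of
$\R^n$, the origin is called an \emph{essential singularity} of $f$ if
$f(x)$ has no limit as $x\to 0$.

The purpose of this note is to give a simple proof of the following theorem
of Okuyama and Pankka \cite[Theorem 1]{OP}.

\begin{mainth}\label{thm:main}
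Let $n\ge 2$ and $K\ge 1$. Suppose that the origin is an essential
singularity of a $K$-quasiregular mapping $f$ from $\B^n\setminus\{0\}$
into a closed oriented Riemannian $n$-manifold $N$. Then there are points
$x_k\to 0$ in $\B^n$ and positive numbers $\rho_k\to 0$ such that, for
$X=\R^n$ or for $X=\R^n\setminus\{0\}$, the mappings
\[
v\mapsto f(x_k+\rho_k v)
\]
converge locally uniformly on $X$ to a non-constant $K$-quasiregular
mapping $g\colon X\to N$.
\end{mainth}

Since $\R^n\setminus\{0\}$ is a quasiregular image of $\R^n$, it follows
that $N$ receives a non-constant quasiregular mapping from $\R^n$. In this
way the theorems of Varopoulos, Bonk--Heinonen, and Holopainen--Rickman on
entire mappings yield theorems on isolated singularities; see
\cite[Section 1]{OP}.

The proof in \cite{OP} has two parts. The first is a lemma of
Lehto--Virtanen type \cite{LV}: the diameters of the images of small
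spheres about the origin do not tend to zero. It is proved by
contradiction, using maximal lifts of paths, along the lines of Heinonen
and Rossi \cite{HR}; see also Gauld and Martin \cite{GM}. The second part
distinguishes two cases according to the growth of local H\"older seminorms
of $f$. In one of them the limit is supplied by the manifold version
\cite{IM} of the rescaling lemma of Miniowitz \cite{Miniowitz} and Zalcman
\cite{Zalcman}. Okuyama \cite{Okuyama} treats holomorphic curves by the
same scheme, with the argument principle for one coordinate function in
place of path lifting. More recently, Berteloot \cite{Berteloot} has
derived Miniowitz's lemma from a Schwarz lemma and a general
renormalization lemma, and Ikonen and Pim \cite{IP} have extended it to
quasiregular curves by an energy method.

We keep the outline of \cite{OP} and replace the argument in each part. The
Lehto--Virtanen lemma becomes a direct consequence of an inequality: in a
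chart, the diameter of the image of a ring is at most the sum of the
diameters of the images of its two boundary spheres. In the second part we
use no H\"older seminorms and quote no rescaling lemma. We consider only
the pairs of points whose images are at least a fixed distance apart, and
read off $x_k$ and $\rho_k$ from one extremal pair.

Both devices have classical origins. Projection onto a line is the usual
way to bound the diameter of a set in terms of its boundary. Rescaling at
an extremal point is the idea behind the lemmas of Zalcman \cite{Zalcman}
and Brody \cite{Brody}, and the penalty term in our extremal problem is
borrowed from Ekeland's variational principle \cite{Ekeland}. A related
selection lemma of Gromov was applied to essential singularities of
holomorphic functions by Meneghin \cite{Meneghin}.

\section{Preliminaries}
\label{sec:pre}

We write $\B^n(x,r)$ and $\bar\B^n(x,r)$ for open and closed Euclidean
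balls, omitting the center when it is the origin. For $r>0$ and
$0<s\le t$, put
\[
S(r):=\{x\in\R^n: |x|=r\},\qquad A(s,t):=\{x\in\R^n: s\le |x|\le t\}.
\]
In Theorem \ref{thm:main} we may replace $N$ by the component containing
the image of $f$. So from now on $N$ is a closed, connected, oriented
Riemannian $n$-manifold, $n\ge 2$, with distance $d$ and open balls
$B(p,r)$.

We use three basic facts about mappings of a domain $U\subset\R^n$ into
$\R^n$.
\begin{enumerate}
\item[(Q1)] A non-constant quasiregular mapping is open
\cite[I.4.1]{Rickman}.
\item[(Q2)] A uniformly bounded family of $K$-quasiregular mappings is
equicontinuous at each point of $U$ \cite[III.1.11]{Rickman}.
\item[(Q3)] A locally uniform limit of $K$-quasiregular mappings is
$K$-quasiregular, possibly constant \cite[VI.8.6]{Rickman}.
\end{enumerate}

All charts of $N$ are taken to be smooth and orientation preserving.
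Composition with an $L$-bilipschitz chart, or with its inverse, multiplies
the distortion constant by at most $L^{2n}$. Such charts exist about every
point for every $L>1$, so (Q3) holds for mappings into $N$ as well, with
the same $K$; see also \cite[Theorem 1.9]{Pankka}. By compactness, we may
fix $\delta_N>0$ such that every $p\in N$ has a $2$-bilipschitz chart
\[
\varphi_p\colon B(p,\delta_N)\to\R^n,\qquad \varphi_p(p)=0.
\]

\begin{lemma}\label{lem:compact}
Let $X\subset\R^n$ be a domain, and let $(g_k)$ be a sequence of
$K$-quasiregular mappings from open subsets of $X$ into $N$. Suppose that
each $v\in X$ is the center of an open ball $U$ such that, for all large
$k$, the mapping $g_k$ is defined on $U$ and
$g_k(U)\subset B(g_k(v),\delta_N)$. Then a subsequence of $(g_k)$ converges
locally uniformly on $X$ to a $K$-quasiregular mapping.
\end{lemma}

\begin{proof}
For large $k$, the mappings $\varphi_{g_k(v)}\circ g_k$ are
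$4^nK$-quasiregular on $U$ and bounded there by $2\delta_N$. By (Q2), they
are equicontinuous at $v$, and hence so are the mappings $g_k$. As $N$ is
compact, the claim follows from the Arzel\`a--Ascoli theorem and (Q3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The inequality for rings comes first.

\begin{lemma}\label{lem:ring}
Let $0<s<t$, and let $h\colon A(s,t)\to\R^n$ be a continuous mapping which
is quasiregular in the interior of $A(s,t)$. Then
\[
\diam h(A(s,t))\le \diam h(S(s))+\diam h(S(t)).
\]
\end{lemma}

\begin{proof}
We may assume that $h$ is non-constant. The set $E:=h(A(s,t))$ is compact
and connected, and $\partial E\subset h(S(s))\cup h(S(t))$ by (Q1). Let
$\pi$ be the orthogonal projection onto a line through two points of $E$ at
maximal distance. Then $\pi(E)$ is a segment of length $\diam E$. Since
$n\ge 2$, the fibers of $\pi$ are connected and unbounded, so each fiber
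that meets $E$ also meets $\partial E$. Thus $\pi(E)$ is covered by the two
segments $\pi(h(S(s)))$ and $\pi(h(S(t)))$. As $\pi$ is $1$-Lipschitz,
comparing lengths gives the inequality.
\end{proof}

The Lehto--Virtanen lemma now follows from the intermediate value theorem.

\begin{lemma}\label{lem:spheres}
Let $f$ be as in Theorem $\ref{thm:main}$. Then there are
$\eps\in(0,\delta_N)$ and radii $r_k\to 0$ such that
$\diam f(S(r_k))\ge\eps$ for every $k$.
\end{lemma}

\begin{proof}
By Cauchy's criterion, there is $\delta\in(0,\delta_N)$ such that
$\diam f(\B^n(t)\setminus\{0\})>\delta$ for all $t\in(0,1)$. Put
$\eps:=\delta/8$. Given $t\in(0,1)$, we have to find $r\in(0,t]$ with
$\diam f(S(r))\ge\eps$.

If $\diam f(S(t))\ge\delta$, take $r=t$. Otherwise the continuous function
$s\mapsto\diam f(A(s,t))$ takes the value $\delta$ at some $s\in(0,t)$.
Choose $p\in f(A(s,t))$. Lemma \ref{lem:ring} applies to
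$h=\varphi_p\circ f$ and gives
\[
\delta\le 4\bigl(\diam f(S(s))+\diam f(S(t))\bigr).
\]
Hence we can take $r=s$ or $r=t$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Let $\eps$ and $(r_k)$ be as in Lemma \ref{lem:spheres}. Call a pair
$(x,y)$ of points of $\B^n\setminus\{0\}$ \emph{separated} if
$d(f(x),f(y))\ge\eps$.

\smallskip
\emph{Case 1: there is $c\in(0,1)$ such that $|x-y|\ge c|x|$ for every
separated pair with $|x|<c$.}
Put $g_k(v):=f(r_kv)$. For each $v\ne 0$ and all large $k$, the mapping
$g_k$ is defined on $\B^n(v,c|v|)$ and sends this ball into
$B(g_k(v),\eps)$. By Lemma \ref{lem:compact}, a subsequence converges
locally uniformly to a $K$-quasiregular mapping
$g\colon\R^n\setminus\{0\}\to N$. It is non-constant, because
$\diam g_k(S(1))\ge\eps$ for all $k$. So the theorem holds with $x_k=0$ and
$\rho_k=r_k$ along this subsequence.

\smallskip
\emph{Case 2: there is no such $c$.}
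Testing $c=1/(2k)$, we find for each $k\ge 2$ a separated pair $(a_k,b_k)$
with
\[
|a_k|<1/(2k)\quad\text{and}\quad k|a_k-b_k|<|a_k|/2.
\]
The ball $D_k:=\bar\B^n(a_k,|a_k|/2)$ lies in $\B^n\setminus\{0\}$, and the
separated pairs in $D_k\times D_k$ form a compact set containing
$(a_k,b_k)$. Let $(x_k,y_k)$ minimize
\[
k|x-y|+|x-a_k|
\]
on this set, and put $\rho_k:=|x_k-y_k|>0$ and $g_k(v):=f(x_k+\rho_kv)$.

Comparison with the pair $(a_k,b_k)$ gives
\[
k\rho_k+|x_k-a_k|<|a_k|/2.
\]
Therefore $x_k\to 0$, $\rho_k\to 0$, and $\B^n(x_k,k\rho_k)\subset D_k$. In
particular, $g_k$ is defined on $\B^n(k)$.

If $v,w\in\B^n(k)$ and $d(g_k(v),g_k(w))\ge\eps$, then comparison with the
pair $(x_k+\rho_kv,\,x_k+\rho_kw)$ gives
\[
k\rho_k+|x_k-a_k|\le k\rho_k|v-w|+|x_k-a_k|+\rho_k|v|,
\]
that is, $|v-w|\ge 1-|v|/k$. Hence, for each $v\in\R^n$ and all $k>2|v|+1$,
the mapping $g_k$ sends $\B^n(v,1/2)$ into $B(g_k(v),\eps)$. By Lemma
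\ref{lem:compact}, a subsequence converges locally uniformly to a
$K$-quasiregular mapping $g\colon\R^n\to N$. Since $(x_k,y_k)$ is
separated, $\diam g_k(\bar\B^n(1))\ge\eps$ for all $k$, and so $g$ is
non-constant.
\end{proof}

\begin{remark}
The appeal to the open mapping theorem (Q1) can be replaced by an
integration by parts. In Lemma \ref{lem:ring}, write $A=A(s,t)$ and
$h=(h_1,\ldots,h_n)$. After a rigid motion of the target, all that is
needed is $h_1(A)=h_1(\partial A)$. If this fails, there is a smooth
function $\psi\colon\R\to[0,\infty)$ such that $u:=\psi\circ h_1$ vanishes
near $\partial A$ but not identically. The mapping
$(h_1,uh_2,h_3,\ldots,h_n)$ is of class $W^{1,n}_\loc$ in the interior of
$A$, its Jacobian is $uJ_h$, and its second coordinate has compact support
there. So $\int_A uJ_h=0$, by mollification and Stokes' theorem. The
distortion inequality gives $u\,Dh=0$ almost everywhere. Hence
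$\nabla(u^2)=0$ and $u$ is constant, a contradiction.
\end{remark}

\begin{ex}
Neither case of the proof is vacuous. The conformal mapping
$f(x)=(x/|x|,e^{-i\log|x|})$ into $\bS^{n-1}\times\bS^1$, considered in
\cite{OP}, has $\norm{Df(x)}=1/|x|$ and so belongs to Case 1. The function
$f(z)=e^{1/z}$, with values in the Riemann sphere, belongs to Case 2.
Indeed, it sends $z_k=1/(k\pi i)$ and $z_{k+1}$ to antipodal points, while
$|z_k-z_{k+1}|=|z_k|/(k+1)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Berteloot}
F.~Berteloot,
\emph{Zalcman's lemma, Pinchuk's rescaling method, and Catlin's estimates
revisited}, arXiv:2410.17633.

\bibitem{Brody}
R.~Brody,
\emph{Compact manifolds and hyperbolicity},
Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem{Ekeland}
I.~Ekeland,
\emph{On the variational principle},
J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{GM}
D.~B. Gauld and G.~J. Martin,
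\emph{Essential singularities of quasimeromorphic mappings},
Math. Scand. \textbf{73} (1993), 36--40.

\bibitem{HR}
J.~Heinonen and J.~Rossi,
\emph{Lindel\"of's theorem for normal quasimeromorphic mappings},
Michigan Math. J. \textbf{37} (1990), 219--226.

\bibitem{IP}
T.~Ikonen and J.~Pim,
\emph{A rescaling principle for quasiregular curves with applications to
hyperbolicity}, arXiv:2607.09353.

\bibitem{IM}
T.~Iwaniec and G.~Martin,
\emph{Geometric function theory and non-linear analysis},
Oxford Mathematical Monographs, Oxford University Press, 2001.

\bibitem{LV}
O.~Lehto and K.~I. Virtanen,
\emph{On the behaviour of meromorphic functions in the neighbourhood of an
isolated singularity},
Ann. Acad. Sci. Fenn. Ser. A I, no.~240 (1957).

\bibitem{Meneghin}
C.~Meneghin,
\emph{Sur les points fixes et les cycles r\'epulsifs au voisinage d'une
singularit\'e essentielle isol\'ee \`a l'instar de la m\'ethode de
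Zalcman}, arXiv:math/0408083.

\bibitem{Miniowitz}
R.~Miniowitz,
\emph{Normal families of quasimeromorphic mappings},
Proc. Amer. Math. Soc. \textbf{84} (1982), 35--43.

\bibitem{Okuyama}
Y.~Okuyama,
\emph{A Lehto--Virtanen-type theorem and a rescaling principle for an
isolated essential singularity of a holomorphic curve in a complex space},
arXiv:1409.0183.

\bibitem{OP}
Y.~Okuyama and P.~Pankka,
\emph{Rescaling principle for isolated essential singularities of
quasiregular mappings},
Proc. Amer. Math. Soc. \textbf{143} (2015), 2043--2050; arXiv:1211.2977.

\bibitem{Pankka}
P.~Pankka,
\emph{Quasiregular curves},
Ann. Acad. Sci. Fenn. Math. \textbf{45} (2020), 975--990;
arXiv:1909.08221.

\bibitem{Rickman}
S.~Rickman,
\emph{Quasiregular mappings},
Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~26,
Springer-Verlag, Berlin, 1993.

\bibitem{Zalcman}
L.~Zalcman,
\emph{A heuristic principle in complex function theory},
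Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
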